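\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mis}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathfrak{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Sub-Riemannian comparison via a linear inequality]
{Sub-Riemannian Bakry-\'Emery comparison via a linear inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the comparison theorems of Barilari and Rizzi for
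sub-Riemannian distortion coefficients, under sectional, Ricci and
Bakry-\'Emery curvature bounds. The singular Cauchy problem for the matrix
Riccati equation is replaced by a linear inequality with no initial condition.
Partial traces and weights then both amount to convex combinations. We also
prove the refinement in which the direction of motion is removed, where an
example shows that the constants in the Bakry-\'Emery curvature must be adjusted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Distortion coefficients measure how the volume of a small set changes when the
set is contracted to a point along geodesics. They are the weights in the
geodesic Borell-Brascamp-Lieb and Brunn-Minkowski inequalities, both on
Riemannian manifolds \cite{CMS} and on ideal sub-Riemannian ones \cite{BR19}.
In the Riemannian case, a lower bound on the Ricci or Bakry-\'Emery tensor
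allows one to compare them with the coefficients of a space form. Barilari and
Rizzi \cite{BR20} found the sub-Riemannian counterpart of this fact, in which
linear quadratic control problems take the place of space forms.

The purpose of this paper is to simplify the proof of their result. We first
recall the setting and the statements. Results of \cite{BR20} are numbered as in
its arXiv version.

\subsection{Geodesics and curvature}

Let $(M,\mathcal D,g)$ be a complete sub-Riemannian manifold of dimension $n$
and rank $k\geq 2$, with a smooth positive measure $\mis$. Let $Z_t(x,\Omega)$
be the set of positions at time $t$ of the minimizing geodesics $[0,1]\to M$
from $x$ to a point of $\Omega$. Writing $\mathcal B_r(y)$ for metric balls, the
\emph{distortion coefficient} is
\begin{equation}\label{eq:beta}
\beta_t(x,y)=\limsup_{r\to0}
\frac{\mis(Z_t(x,\mathcal B_r(y)))}{\mis(\mathcal B_r(y))}.
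\end{equation}

Given a geodesic $\gamma$, extend $\dot\gamma$ to a horizontal field $\mathsf T$.
Let $\mathcal F^i_t$ be spanned by the values at $\gamma(t)$ of
$(\mathrm{ad}\,\mathsf T)^jY$, with $Y$ horizontal and $j<i$. The geodesic is
\emph{ample and equiregular} if each $\dim\mathcal F^i_t$ is independent of $t$,
and equals $n$ for large $i$. Its \emph{Young diagram} $D$ then has
$\dim\mathcal F_t^i-\dim\mathcal F_t^{i-1}$ boxes in the $i$-th column.

\medskip
\noindent\textbf{Standing assumption.} The point $y$ is not in the cut locus of
$x$, that is, $d_{SR}^2(x,\cdot)$ is smooth near $y$. The minimizing geodesic
$\gamma:[0,1]\to M$ from $x$ to $y$ is ample and equiregular, with Young diagram
$D$. We write $\beta_t=\beta_t(x,y)$.
\medskip

We label the coordinates of $z\in\R^n$ by the boxes of $D$, so that $z_{ai}$
corresponds to the $i$-th box of the row $a\in\{1,\dots,k\}$. Let $B$ be the
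orthogonal projection on the coordinates $z_{a1}$. Let $A$ be the shift along
rows, given by $(Az)_{a1}=0$ and $(Az)_{a(i+1)}=z_{ai}$. Then
\begin{equation}\label{eq:AB}
B^2=B,\qquad BA=0,\qquad \tr A=0,\qquad \tr B=k.
\end{equation}
Fix a Zelenko-Li canonical frame (see Appendix~\ref{s:app}). In this frame the
Jacobi equation along $\gamma$ is the system
\begin{equation}\label{eq:jacobi}
\dot p=-A^*p-Sz,\qquad \dot z=Az+Bp,
\end{equation}
with $S=R(t)$, a symmetric matrix called the \emph{canonical curvature}. The
frame induces a basis $X(t)$ of $T_{\gamma(t)}M$. The \emph{geodesic volume
derivative} and, for $N>n$, the \emph{Bakry-\'Emery curvature} of \cite{BR20} are
\begin{equation}\label{eq:BE}
\rho=\frac{d}{dt}\log\mis(X(t)),\qquad
R^N=R-\left(\frac{\dot\rho}{k}+\frac{n}{N-n}\frac{\rho^2}{k^2}\right)B.
\end{equation}

\subsection{The models}

A curve $z$ in $\R^n$ is \emph{admissible} if it is absolutely continuous and
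its \emph{control} $u=\dot z-Az$ is square integrable, with values in $\im B$.
A \emph{potential} is a continuous family $S(t)$, $t\in[0,1]$, of symmetric
$n\times n$ matrices. We set
\[
I^S_t(z)=\int_0^t\left(|u|^2-z^*Sz\right)ds.
\]
We call $S$ \emph{disconjugate} if it has no conjugate time in $(0,1]$: for each
$t\in(0,1]$, the only solution $(p,z)$ of \eqref{eq:jacobi} with $z(0)=z(t)=0$ is
the zero one.

For a constant disconjugate potential $Q$, the \emph{model coefficient}
$\beta_t^{D,Q}$ is defined by \eqref{eq:beta} on $\R^n$, using Euclidean balls,
the Lebesgue measure, and the minimizers of $I_1^Q$ with fixed endpoints in place
of geodesics. It does not depend on the endpoints (Lemma~\ref{l:model}).

\subsection{Sectional-type comparison}

In all statements, bounds are assumed on $[0,1]$ and monotonicity refers to
$t\in(0,1]$. Under a lower curvature bound, the disconjugacy of the models is
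part of the conclusion.

\begin{theorem}[{\cite[Thms.~11, 13 and Rmk.~12]{BR20}}]\label{t:sec}
Let $Q$ be a symmetric $n\times n$ matrix, $c\in\R$ and $N>n$.
\begin{itemize}
\item[(a)] If $R\geq Q$ and $\rho\leq c$, then $e^{-ct}\beta_t/\beta_t^{D,Q}$ is
non-increasing. If $R\leq Q$, $\rho\geq c$, and $Q$ is disconjugate (so that
$\beta^{D,Q}_t$ is defined), it is non-decreasing.
\item[(b)] If $\frac1N R^N\geq\frac1n Q$, then
$\beta_t^{1/N}/(\beta_t^{D,Q})^{1/n}$ is non-increasing.
\end{itemize}
\end{theorem}

All distortion coefficients equal $1$ at $t=1$ and vanish at $t=0$. Each
monotonicity statement therefore gives a pointwise bound on $[0,1]$, such as
$\beta_t^{1/N}\geq(\beta_t^{D,Q})^{1/n}$ in case (b).

\subsection{Ricci-type comparison}

A \emph{level} $\alpha$ of $D$ consists of all rows of a given length
$\ell_\alpha$, and its \emph{size} $r_\alpha$ is the number of these rows. For
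$i=1,\dots,\ell_\alpha$, the Ricci and Bakry-\'Emery Ricci curvatures are
\[
\Ric^{\alpha_i}=\sum_{a\in\alpha}R_{ai,ai},\qquad
\Ric^{N,\alpha_i}=\sum_{a\in\alpha}R^N_{ai,ai}.
\]
Let $D_\alpha$ be the diagram with one row of length $\ell_\alpha$. Given real
numbers $\kappa_{\alpha_i}$, we put
$Q_\alpha=\diag(\kappa_{\alpha_1},\dots,\kappa_{\alpha_{\ell_\alpha}})$. The main
result is the following.

\begin{theorem}[{\cite[Thms.~14, 15]{BR20}}]\label{t:ric}
Let $c\in\R$, $N>n$, and
$\Pi_t=\prod_\alpha(\beta_t^{D_\alpha,Q_\alpha})^{r_\alpha}$.
\begin{itemize}
\item[(a)] If $\rho\leq c$ and
$\frac1{r_\alpha}\Ric^{\alpha_i}\geq\kappa_{\alpha_i}$ for all $\alpha,i$, then
$e^{-ct}\beta_t/\Pi_t$ is non-increasing.
\item[(b)] If $\frac1{r_\alpha}\Ric^{N,\alpha_i}\geq\frac Nn\kappa_{\alpha_i}$
for all $\alpha,i$, then $\beta_t^{1/N}/\Pi_t^{1/n}$ is non-increasing.
\end{itemize}
\end{theorem}

\subsection{The direction of motion}

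We will see that $D$ always has a level of length one, which accounts for
$\dot\gamma$. Let $r^\perp_\alpha=r_\alpha-1$ for this level, and
$r_\alpha^\perp=r_\alpha$ for the others. In the next statement a level with
$r_\alpha^\perp=0$ is discarded.

\begin{theorem}\label{t:sharp}
Let $c\in\R$, $N>n$, and
$\Pi^\perp_t=\prod_\alpha(\beta_t^{D_\alpha,Q_\alpha})^{r^\perp_\alpha}$.
\begin{itemize}
\item[(a)] If $\rho\leq c$ and
$\frac1{r^\perp_\alpha}\Ric^{\alpha_i}\geq\kappa_{\alpha_i}$ for all $\alpha,i$,
then $e^{-ct}\beta_t/(t\,\Pi^\perp_t)$ is non-increasing.
\item[(b)] If, for all $\alpha,i$,
\begin{equation}\label{eq:sharp}
\frac{\Ric^{\alpha_i}}{r_\alpha^\perp}
-\delta_{i1}\left(\frac{\dot\rho}{k-1}
+\frac{n-1}{N-n}\frac{\rho^2}{(k-1)^2}\right)
\geq\frac{N-1}{n-1}\kappa_{\alpha_i},
\end{equation}
then $(\beta_t/t)^{1/(N-1)}/(\Pi_t^\perp)^{1/(n-1)}$ is non-increasing.
\end{itemize}
\end{theorem}

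\begin{rmk}\label{r:constants}
Part (a) contains \cite[Rmk.~17]{BR20}. Part (b) is \cite[Thm.~16]{BR20}, whose
proof is omitted there, provided that $n,k,N$ are lowered by one also inside the
definition \eqref{eq:BE}. This proviso makes no difference if $k=n$ or
$\rho=0$. In general it is needed: read literally, with \eqref{eq:BE}
unchanged, that statement is false. We give a counterexample in
Section~\ref{s:heis}.
\end{rmk}

\subsection{Diagrams with two columns}

The method also gives the sharp polynomial bound of \cite{BR20}, with no need to
compute any model coefficient.

\begin{theorem}[{\cite[Thm.~18]{BR20}}]\label{t:mcp}
Let $D$ have two columns, and let $\alpha$ be its level of length two. Suppose
that $\rho\leq0$, that the level of length one has non-negative Ricci curvature,
and that $\Ric^{\alpha_i}\geq(n-k)\kappa_i$ for $i=1,2$, where $\kappa_1\geq0$
and $\kappa_1^2+4\kappa_2\geq0$. Then $\beta_t/t^{k+3(n-k)}$ is non-increasing.
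Hence $\beta_t\geq t^{k+3(n-k)}$, and no smaller exponent has this property.
\end{theorem}

The measure contraction property of $3$-Sasakian manifolds is obtained in
\cite{BR20} by inserting the curvature formulas of \cite{RS} in this theorem. We
do not repeat that step.

\subsection{Related literature}

The curvature used here comes from the work of Agrachev-Zelenko and Zelenko-Li,
see \cite{ZL}. Matrix Riccati equations were applied to contact and Sasakian
structures in \cite{AL,LLZ}, and to arbitrary Young diagrams in \cite{BR16}. The
only earlier proof of Theorems~\ref{t:sec} and~\ref{t:ric} that we know is the
one in \cite{BR20}; see \cite[Sec.~8]{BMR} for a later account of the theory.

That proof studies the solution $V$ of a Riccati equation with the singular
datum $V(t)^{-1}\to0$ as $t\to0$. It has four technical ingredients:
\begin{itemize}
\item well-posedness and comparison for such data \cite[App.~A]{BR16};
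\item the fact that diagonal blocks of $V$ inherit the singular datum
\cite[Lemma~5.4]{BR16};
\item a matrix Cauchy-Schwarz inequality, to average these blocks
\cite[Lemma~5.5]{BR16};
\item an estimate absorbing the mixed terms in $\rho$ and $V$
\cite[Sec.~4.2]{BR20}.
\end{itemize}
We use none of them. The first two disappear because Lemma~\ref{l:index} needs no
information at $t=0$: a test curve can simply be started a little later. The last
two disappear because we work with an inequality, \eqref{eq:sub}, in which the
unknown and the curvature enter linearly.

The underlying ideas are classical. Inequality \eqref{eq:sub} is the dissipation
inequality of control theory, whose linearity and extremal solutions were
exploited by Willems \cite{Wil}. Completion of squares, and the link between
Riccati inequalities and disconjugacy, are standard for linear Hamiltonian
systems \cite{Cop,HR}. Averaging over rows is the analogue of Myers' sum over a
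parallel frame \cite{Mye}, and the delay is close in spirit to Calabi's
displacement of the base point \cite{Cal}. For weighted Riemannian comparison,
and for the view of a weight as $N-n$ extra dimensions, see \cite{Qian,Lott}.
Index forms of approximating Riemannian metrics were used for Sasakian and
H-type foliations in \cite{BGKT,BGRV}. Our contribution is to show that, in the
canonical frame, these elementary devices suffice for every Young diagram.

\subsection{Structure of the paper}

Section~\ref{s:LQ} contains the comparison principle. We deduce
Theorem~\ref{t:sec} in Section~\ref{s:sec}, and Theorems~\ref{t:ric}
and~\ref{t:sharp} in Section~\ref{s:ric}. Section~\ref{s:appl} is devoted to
Theorem~\ref{t:mcp} and to the counterexample. Appendix~\ref{s:app} states the
three standard facts on geodesics that the proofs take as known.

\section{Subsolutions of linear quadratic problems}\label{s:LQ}

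In this section $D$ is an arbitrary Young diagram with $n$ boxes.

\begin{definition}
A \emph{subsolution} for a potential $S$ is a $C^1$ family $W(t)$, $t\in(0,1]$,
of symmetric matrices such that, at each time,
\begin{equation}\label{eq:sub}
z^*\dot Wz+2z^*W(Az+u)\leq|u|^2-z^*Sz,\qquad
\forall\,z\in\R^n,\ u\in\im B.
\end{equation}
Nothing is required of $W$ as $t\to0$.
\end{definition}

Along an admissible curve, the left hand side of \eqref{eq:sub} is the derivative
of $z^*Wz$. Since $Bu=u$, the right hand side minus the left hand side equals
\begin{equation}\label{eq:square}
|u-BWz|^2-z^*\big(\dot W+A^*W+WA+WBW+S\big)z.
\end{equation}
Taking $u=BWz$, we see that $W$ is a subsolution if and only if
\begin{equation}\label{eq:riccati}
\dot W+A^*W+WA+WBW+S\leq0.
\end{equation}
In that case the two sides of \eqref{eq:sub} differ by at least $|u-BWz|^2$.

Let $(P_S,J_S)$ be the matrix solution of \eqref{eq:jacobi} with $P_S(0)=\Id$ and
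$J_S(0)=0$. Thus $S$ is disconjugate exactly when $J_S$ is invertible on $(0,1]$.
In that case we put $V_S=P_SJ_S^{-1}$. Every solution of \eqref{eq:jacobi} with
$z(0)=0$ then satisfies $p=V_Sz$, and
\begin{equation}\label{eq:logdet}
\frac d{dt}\log|\det J_S|=\tr(A+BV_S)=\tr(BV_S).
\end{equation}
We denote by $W_{aa}=(W_{ai,aj})_{i,j}$ the diagonal block of a matrix $W$
corresponding to the row $a$.

\begin{lemma}\label{l:rules}
Subsolutions have the following properties.
\begin{itemize}
\item[(i)] If $W_j$ is a subsolution for $S_j$, then a convex combination
$\sum\theta_jW_j$ is a subsolution for every potential $S\leq\sum\theta_jS_j$.
\item[(ii)] If $W$ is a subsolution for $S$, then $W_{aa}$ is a subsolution for
$S_{aa}$ on the diagram formed by the row $a$. The same holds for the block
corresponding to any set of rows.
\item[(iii)] If $w\in C^1([0,1])$, then $wB$ is a subsolution for
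$-(\dot w+w^2)B$.
\item[(iv)] If $S$ is disconjugate, then $V_S$ is a subsolution for $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add the inequalities \eqref{eq:sub} with weights $\theta_j$. For (ii),
take $z$ and $u$ supported on the given rows; then so is $Az$. In (iii), equality
holds in \eqref{eq:riccati} by \eqref{eq:AB}. For (iv), the matrix $J_S^*P_S$
vanishes at $0$ and has symmetric derivative $P_S^*BP_S-J_S^*SJ_S$. Hence it is
symmetric, and so is $V_S$. Differentiating $P_SJ_S^{-1}$ gives equality in
\eqref{eq:riccati}.
\end{proof}

\begin{lemma}\label{l:index}
Let $W$ be a subsolution for $S$, let $t\in(0,1]$, and let $z$ be admissible on
$[0,t]$ with $z(0)=0$. Then
\[
z(t)^*W(t)z(t)\leq I_t^S(z).
\]
If moreover $z(t)=0$ and $I_t^S(z)=0$, then $z$ vanishes on $[0,t]$.
\end{lemma}

\begin{proof}
Let $0<\eps<\tau<t$. Since $A$ and $B$ are constant, the delayed curve
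$z_\eps=z(\cdot-\eps)$ is admissible on $[\eps,t]$, with control
$u_\eps=u(\cdot-\eps)$, and $z_\eps(\eps)=0$. Integrating \eqref{eq:sub} along it,
and keeping the square in \eqref{eq:square} only on $[\tau,t]$, we get
\[
z_\eps(t)^*W(t)z_\eps(t)+\int_\tau^t|u_\eps-BWz_\eps|^2ds
\leq\int_\eps^t\left(|u_\eps|^2-z_\eps^*Sz_\eps\right)ds.
\]
Now $W$ is bounded on $[\tau,t]$ and translations are continuous in $L^2$.
Letting $\eps\to0$ gives
\[
z(t)^*W(t)z(t)+\int_\tau^t|u-BWz|^2ds\leq I_t^S(z),
\qquad\forall\,\tau\in(0,t).
\]
This proves the inequality. If $z(t)=0$ and $I_t^S(z)=0$, it also shows that $z$
solves the linear equation $\dot z=(A+BW)z$ on $(0,t]$. As $z(t)=0$, we get $z=0$.
\end{proof}

If $(p,\zeta)$ solves \eqref{eq:jacobi}, then $\zeta$ is admissible with control
$Bp$. For any admissible $z$ with control $u$, we have
\begin{equation}\label{eq:parts}
\frac d{dt}(p^*z)=(Bp)^*u-\zeta^*Sz.
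\end{equation}

\begin{prop}[Comparison principle]\label{p:comp}
If $S$ has a subsolution $W$, then $S$ is disconjugate and $W\leq V_S$ on
$(0,1]$. In particular $\tr(BW)\leq\tr(BV_S)$.
\end{prop}

\begin{proof}
Let $(p,z)$ solve \eqref{eq:jacobi} with $z(0)=0$, and let $t\in(0,1]$. By
\eqref{eq:parts}, $I_t^S(z)=p(t)^*z(t)$. If $z(t)=0$, Lemma~\ref{l:index} gives
$z=0$ on $[0,t]$. Then \eqref{eq:jacobi} yields $p_{a1}=0$ and
$p_{a(i+1)}=-\dot p_{ai}$, so $p=0$. Thus $S$ is disconjugate. Consequently $z(t)$
can be any vector of $\R^n$, and Lemma~\ref{l:index} reads
$z(t)^*W(t)z(t)\leq z(t)^*V_S(t)z(t)$.
\end{proof}

\section{Comparison under sectional bounds}\label{s:sec}

We first express both distortion coefficients as Jacobians. These two formulas
are also the starting point of \cite{BR20}, and we include their proofs.

\begin{lemma}\label{l:model}
If $Q$ is constant and disconjugate, then
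$\beta_t^{D,Q}=|\det J_Q(t)/\det J_Q(1)|$. Hence
$\frac d{dt}\log\beta_t^{D,Q}=\tr(BV_Q)$ on $(0,1]$.
\end{lemma}

\begin{proof}
As $J_Q(1)$ is invertible, there is exactly one solution $(p,\zeta)$ of
\eqref{eq:jacobi} with given $\zeta(0)$ and $\zeta(1)$. Any other admissible curve
with these endpoints is $\zeta+z$, with $z\neq0$ and $z(0)=z(1)=0$. By
\eqref{eq:parts}, and by Lemma~\ref{l:index} with $W=V_Q$,
\[
I^Q_1(\zeta+z)=I^Q_1(\zeta)+I^Q_1(z)>I^Q_1(\zeta).
\]
So $\zeta$ is the unique minimizer. For fixed $\zeta(0)$, the map
$\zeta(1)\mapsto\zeta(t)$ is affine with linear part $J_Q(t)J_Q(1)^{-1}$. This
gives the first formula, and \eqref{eq:logdet} gives the second.
\end{proof}

\begin{lemma}\label{l:beta}
The curvature $R$ is disconjugate and, with $V=V_R$,
\begin{equation}\label{eq:dlog}
\frac d{dt}\log\beta_t=\tr(BV)+\rho,\qquad t\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
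We use facts (F1)--(F3) of Appendix~\ref{s:app}. Let $\lambda_0$ be the initial
covector of $\gamma$. By (F3), the differential of
$\lambda\mapsto\exp_x(t\lambda)=\pi(e^{t\vec H}\lambda)$ at $\lambda_0$ has matrix
$J_R(t)$ in the bases $E(0)$ and $X(t)$. It is invertible for $t\in(0,1]$ by (F1)
and (F2). By (F1), for small $r$ the set $Z_t(x,\mathcal B_r(y))$ is the image of
$\mathcal B_r(y)$ under the local diffeomorphism
$\exp_x(\lambda)\mapsto\exp_x(t\lambda)$. So $\beta_t$ is the Jacobian of this map
at $y$ with respect to $\mis$:
\begin{equation}\label{eq:jacobian}
\beta_t=\left|\frac{\det J_R(t)}{\det J_R(1)}\right|
\frac{\mis(X(t))}{\mis(X(1))}.
\end{equation}
We conclude by \eqref{eq:logdet} and the definition of $\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sec}}

(a) If $R\geq Q$, then $V$ is a subsolution for $Q$ by Lemma~\ref{l:rules}(iv)
and (i). By Proposition~\ref{p:comp}, $Q$ is disconjugate and
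$\tr(BV)\leq\tr(BV_Q)$. If instead $R\leq Q$ and $Q$ is disconjugate, then $V_Q$
is a subsolution for $R$, and the opposite inequality holds. Both claims follow
from Lemmas~\ref{l:model} and~\ref{l:beta}.

(b) Let $w=\frac n{N-n}\frac\rho k$, and consider the convex combination
\begin{equation}\label{eq:WN}
W^N=\frac nN\,V+\frac{N-n}N\,wB.
\end{equation}
By Lemma~\ref{l:rules}, it is a subsolution for
\[
\frac nN R-\frac{N-n}N(\dot w+w^2)B=\frac nNR^N.
\]
Since $\tr B=k$, formula \eqref{eq:dlog} becomes
\begin{equation}\label{eq:dlogN}
\frac nN\frac d{dt}\log\beta_t=\tr(BW^N).
\end{equation}
If $\frac nNR^N\geq Q$, then $W^N$ is a subsolution for $Q$. By
Proposition~\ref{p:comp} and Lemma~\ref{l:model}, the right hand side of
\eqref{eq:dlogN} is at most $\frac d{dt}\log\beta_t^{D,Q}$. \qed

\section{Comparison under Ricci bounds}\label{s:ric}

\subsection{Proof of Theorem \ref{t:ric}}

Let $(W,S)=(V,R)$ in case (a), and $(W,S)=(W^N,\frac nNR^N)$ in case (b), with
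$W^N$ as in \eqref{eq:WN}. In both cases $W$ is a subsolution for $S$. The blocks
$S_{aa}$ are diagonal by (F3), so the Ricci bounds say exactly that
$\frac1{r_\alpha}\sum_{a\in\alpha}S_{aa}\geq Q_\alpha$. By
Lemma~\ref{l:rules}(ii) and (i),
\begin{equation}\label{eq:average}
W_\alpha=\frac1{r_\alpha}\sum_{a\in\alpha}W_{aa}
\end{equation}
is a subsolution for $Q_\alpha$ on the diagram $D_\alpha$. By
Proposition~\ref{p:comp} and Lemma~\ref{l:model}, each $Q_\alpha$ is disconjugate
and
\[
\tr(BW)=\sum_\alpha r_\alpha(W_\alpha)_{11}
\leq\sum_\alpha r_\alpha\frac d{dt}\log\beta_t^{D_\alpha,Q_\alpha}
=\frac d{dt}\log\Pi_t.
\]
Now (a) follows from \eqref{eq:dlog}, and (b) from \eqref{eq:dlogN}. \qed

\subsection{Proof of Theorem \ref{t:sharp}}

We claim that, in a suitable canonical frame, there is a row $b$ of length one
such that
\begin{equation}\label{eq:motion}
R_{b1,b1}=0,\qquad V_{b1,b1}=1/t.
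\end{equation}
If $\gamma$ is constant, then $k=n$, $R=0$ and $V=\Id/t$, so any row will do.
Otherwise we use the Euler field $\mathfrak e$, the generator of the fiber
dilations of $T^*M$, as in \cite[Sec.~5]{BR17}.

Differentiating $e^{t\vec H}(s\lambda_0)=s\,e^{st\vec H}(\lambda_0)$ at $s=1$
shows that $\mathfrak e+t\vec H$ is a Jacobi field, as is $\vec H$. Let $(q,0)$
and $(p,v)$ be the components of $\mathfrak e$ and $\vec H$, so that $v\neq0$
represents $\dot\gamma$. Both $(p,v)$ and $(q+tp,tv)$ solve \eqref{eq:jacobi}
with $S=R$, whence
\[
\dot p=-A^*p-Rv,\qquad \dot v=Av+Bp,\qquad \dot q+p=-A^*q,\qquad v=Bq.
\]
By the second and fourth equations $Av\in\im B$, so $Av=BAv=0$. Thus
$v\in\im B\cap\ker A$, which means that $v$ is supported on rows of length one.
On such a row, $p_{a1}=\dot v_{a1}=\dot q_{a1}=-p_{a1}$. It follows that $v$ is
constant and $v^*p=0$. The first equation now gives $v^*Rv=0$. The relation
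$q+tp=V(tv)$ gives $v^*Vv=|v|^2/t$. A constant orthogonal change of frame among the
rows of length one makes $v/|v|$ a basis vector. It affects neither $A,B,\rho$
nor the Ricci curvatures, and \eqref{eq:motion} follows.

Delete the row $b$. The remaining diagram has $n-1$ boxes, $k-1$ rows, and levels
of size $r_\alpha^\perp$. By Lemma~\ref{l:rules}(ii), the corresponding block
$V^\perp$ is a subsolution for the block $R^\perp$. By \eqref{eq:motion}, the
Ricci curvatures are unchanged and
\[
\frac d{dt}\log\frac{\beta_t}t=\tr(B^\perp V^\perp)+\rho.
\]
The proof of Theorem~\ref{t:ric}, including \eqref{eq:WN} and \eqref{eq:dlogN},
used only that $V$ is a subsolution for $R$, that the blocks $R_{aa}$ are
diagonal, and \eqref{eq:dlog}. It therefore applies with
$(V^\perp,R^\perp,\beta_t/t)$ in place of $(V,R,\beta_t)$, and $(n-1,k-1,N-1)$ in
place of $(n,k,N)$. The resulting statement is Theorem~\ref{t:sharp}. \qed

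\section{An application and an example}\label{s:appl}

\subsection{Proof of Theorem \ref{t:mcp}}

Fix $t\in(0,1]$, and define the averages \eqref{eq:average} with $W=V$. Write
$\kappa_1=2\omega^2$, so that $\kappa_2\geq-\omega^4$. For the level of length
two, $W_\alpha$ is a subsolution for $Q=\diag(2\omega^2,-\omega^4)$.

Let $h$ solve $\ddot h+\omega^2h=0$ with $h(t)=0$ and $\dot h(t)=1$. Then
$\dot h^2+\omega^2h^2=1$, which implies
\[
|h(s)|\leq|t-s|,\qquad (h+2s\dot h)^2=h^2+2s^2+\frac d{ds}(2s^2h\dot h).
\]
Set $f(s)=s^2h(s)/t^2$. The curve $z=(\dot f,f)$ is admissible, with $z(0)=0$ and
$z(t)=(1,0)$. Lemma~\ref{l:index} and an integration by parts give
\begin{align*}
(W_\alpha)_{11}(t)
&\leq\int_0^t(\ddot f^2-2\omega^2\dot f^2+\omega^4f^2)\,ds
=\int_0^t(\ddot f+\omega^2f)^2ds\\
&=\frac4{t^4}\int_0^t(h+2s\dot h)^2ds
=\frac4{t^4}\int_0^t(h^2+2s^2)\,ds\leq\frac4t.
\end{align*}
The average over the level of length one is a subsolution for the zero potential,
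and the test curve $z(s)=s/t$ bounds it by $1/t$. The two levels have sizes $n-k$
and $2k-n$, so \eqref{eq:dlog} yields
\[
t\frac d{dt}\log\beta_t\leq4(n-k)+(2k-n)=k+3(n-k).
\]

For optimality, write $(P,J)=(P_R,J_R)$. We have $P=\Id+O(t)$,
$\dot J_{a1,bj}=P_{a1,bj}$ and $\dot J_{a2,bj}=J_{a1,bj}$. Hence
$J_{ai,bj}=O(t^{i+j-1})$ as $t\to0$. By \eqref{eq:jacobian},
$\beta_t=O(t^{k+3(n-k)})$, which excludes any smaller exponent. \qed

\subsection{A weight on the Heisenberg group}\label{s:heis}

We justify Remark~\ref{r:constants}. Realize the Heisenberg group as $\R^3$, with
orthonormal frame $\partial_{\xi_1}+\xi_2\partial_{\xi_3}$ and $\partial_{\xi_2}$.
Its Hamiltonian is $H=\frac12((\eta_1+\xi_2\eta_3)^2+\eta_2^2)$. Take
$\gamma(t)=(t,0,0)$, with covector $\eta=(1,0,0)$. Its endpoint is outside the cut
locus of the origin, which is the $\xi_3$-axis \cite{ABB}. The linearized Hamilton
equations along $\gamma$ are
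\[
\dot z_1=p_1,\quad\dot z_2=p_2,\quad\dot z_3=z_2,\qquad
\dot p_1=0,\quad\dot p_2=-p_3,\quad\dot p_3=0.
\]
So the coordinate frame is canonical, with rows $(z_2,z_3)$ and $(z_1)$, and
$R=0$. For $\omega>0$, let $\mis=e^{4\omega\xi_1}d\xi$. Then $\rho=4\omega$, and
\eqref{eq:jacobian} gives $\beta_t=t^5e^{4\omega(t-1)}$.

Choose $N=7$. The level of length one has $r^\perp=0$ and is discarded. For the
other level, definition \eqref{eq:BE} with $n=3$ and $k=2$ gives
$\Ric^{N,\alpha_1}=-3\omega^2$ and $\Ric^{N,\alpha_2}=0$. The literal hypothesis
of \cite[Thm.~16]{BR20}, namely
$\Ric^{N,\alpha_i}/r_\alpha^\perp\geq\frac{N-1}{n-1}\kappa_{\alpha_i}$, thus holds
with $Q_\alpha=\diag(-\omega^2,0)$. Its conclusion would be
$\beta_t\geq t(\beta_t^{D_\alpha,Q_\alpha})^3$. However, solving
\eqref{eq:jacobi} we find
\[
\omega^4\det J_{Q_\alpha}(t)=\omega t\sinh(\omega t)-2\cosh(\omega t)+2.
\]
For fixed $t\in(0,1)$ and $\omega\to\infty$, it follows that
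$\beta_t^{D_\alpha,Q_\alpha}\sim te^{\omega(t-1)}$, and
\[
\frac{\beta_t}{t(\beta_t^{D_\alpha,Q_\alpha})^3}
\sim te^{\omega(t-1)}\longrightarrow0.
\]
So that conclusion fails for large $\omega$.

\appendix

\section{Geodesics and canonical frames}\label{s:app}

Let $H$ be the sub-Riemannian Hamiltonian, $\vec H$ its vector field, and
$\pi:T^*M\to M$ the projection. The exponential map is
$\exp_x=\pi\circ e^{\vec H}|_{T_x^*M}$. A \emph{Jacobi field} along
$\lambda(t)=e^{t\vec H}(\lambda_0)$ is a field of the form $e^{t\vec H}_*\xi$,
with $\xi\in T_{\lambda_0}(T^*M)$.

The following facts hold under the standing assumption. They are also taken as
known in \cite{BR20}. The first two do not involve curvature, and the third is
the normal form by which the curvature is defined.

\begin{itemize}
\item[(F1)] We have $\gamma(t)=\exp_x(t\lambda_0)$ for some
$\lambda_0\in T_x^*M$, and $\exp_x$ is a diffeomorphism from a neighbourhood $O$
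of $\lambda_0$ onto a neighbourhood of $y$. For $\lambda\in O$, the curve
$t\mapsto\exp_x(t\lambda)$, $t\in[0,1]$, is the only minimizing geodesic between
its endpoints. See \cite[Ch.~11]{ABB}.

\item[(F2)] A geodesic that is ample at all times has no abnormal segments
\cite[Prop.~3.12]{ABR}. A minimizing geodesic with no abnormal segments has no
interior conjugate points (see \cite[Ch.~8]{ABB} or \cite[Sec.~2.2]{BR19}). Thus
$t\lambda_0$ is a regular point of $\exp_x$ for $0<t<1$.

\item[(F3)] There is a smooth Darboux frame $\{E_{ai}(t),F_{ai}(t)\}$ along
$\lambda(t)$, with $\pi_*E_{ai}=0$, such that
$\sum(p_{ai}E_{ai}+z_{ai}F_{ai})$ is a Jacobi field if and only if $(p,z)$ solves
\eqref{eq:jacobi} with $S=R$. Here $R(t)$ is smooth, symmetric, and normal in the
sense of Zelenko and Li. The frame is unique up to constant orthogonal
transformations among the rows of each level, and $X(t)=(\pi_*F_{ai}(t))$. See
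\cite{ZL}, or \cite[Sec.~4]{BR17}. We need only one consequence of normality:
each block $R_{aa}$ is diagonal. Indeed, normality requires $R_{ai,aj}=0$ for
$|i-j|>1$, and $R_{ai,b(i+1)}=-R_{bi,a(i+1)}$ for rows $a,b$ of equal length,
including $a=b$.
\end{itemize}

\begin{thebibliography}{BGKT19}

\bibitem[ABB19]{ABB} A.~Agrachev, D.~Barilari, U.~Boscain,
\emph{A comprehensive introduction to sub-Riemannian geometry},
Cambridge Stud. Adv. Math. 181, Cambridge Univ. Press, 2019.

\bibitem[ABR18]{ABR} A.~Agrachev, D.~Barilari, L.~Rizzi,
\emph{Curvature: a variational approach}, Mem. Amer. Math. Soc. 256 (2018).

\bibitem[AL14]{AL} A.~Agrachev, P.~W.~Y.~Lee,
\emph{Generalized Ricci curvature bounds for three dimensional contact
subriemannian manifolds}, Math. Ann. 360 (2014).

\bibitem[BMR22]{BMR} D.~Barilari, A.~Mondino, L.~Rizzi,
\emph{Unified synthetic Ricci curvature lower bounds for Riemannian and
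sub-Riemannian structures}, arXiv:2211.07762.

\bibitem[BR16]{BR16} D.~Barilari, L.~Rizzi,
\emph{Comparison theorems for conjugate points in sub-Riemannian geometry},
ESAIM Control Optim. Calc. Var. 22 (2016), arXiv:1401.3193.

\bibitem[BR17]{BR17} D.~Barilari, L.~Rizzi,
\emph{On Jacobi fields and a canonical connection in sub-Riemannian geometry},
Arch. Math. (Brno) 53 (2017), arXiv:1506.01827.

\bibitem[BR19]{BR19} D.~Barilari, L.~Rizzi,
\emph{Sub-Riemannian interpolation inequalities},
Invent. Math. 215 (2019), arXiv:1705.05380.

\bibitem[BR20]{BR20} D.~Barilari, L.~Rizzi,
\emph{Bakry-\'Emery curvature and model spaces in sub-Riemannian geometry},
Math. Ann. 377 (2020), arXiv:1906.08307.

\bibitem[BGKT19]{BGKT} F.~Baudoin, E.~Grong, K.~Kuwada, A.~Thalmaier,
\emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian
foliations}, Calc. Var. Partial Differential Equations 58 (2019).

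\bibitem[BGRV19]{BGRV} F.~Baudoin, E.~Grong, L.~Rizzi, S.~Vega-Molino,
\emph{Comparison theorems on H-type sub-Riemannian manifolds}, arXiv:1909.03532.

\bibitem[Cal58]{Cal} E.~Calabi,
\emph{An extension of E.~Hopf's maximum principle with an application to
Riemannian geometry}, Duke Math. J. 25 (1958).

\bibitem[Cop71]{Cop} W.~A.~Coppel,
\emph{Disconjugacy}, Lecture Notes in Math. 220, Springer, 1971.

\bibitem[CMS01]{CMS} D.~Cordero-Erausquin, R.~J.~McCann, M.~Schmuckenschl\"ager,
\emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb},
Invent. Math. 146 (2001).

\bibitem[HR03]{HR} R.~Hilscher, P.~\v{R}eh\'ak,
\emph{Riccati inequality, disconjugacy, and reciprocity principle for linear
Hamiltonian dynamic systems}, Dynam. Systems Appl. 12 (2003).

\bibitem[LLZ16]{LLZ} P.~W.~Y.~Lee, C.~Li, I.~Zelenko,
\emph{Ricci curvature type lower bounds for sub-Riemannian structures on Sasakian
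manifolds}, Discrete Contin. Dyn. Syst. 36 (2016), arXiv:1304.2658.

\bibitem[Lot03]{Lott} J.~Lott,
\emph{Some geometric properties of the Bakry-\'Emery-Ricci tensor},
Comment. Math. Helv. 78 (2003).

\bibitem[Mye41]{Mye} S.~B.~Myers,
\emph{Riemannian manifolds with positive mean curvature}, Duke Math. J. 8 (1941).

\bibitem[Qia97]{Qian} Z.~Qian,
\emph{Estimates for weighted volumes and applications},
Quart. J. Math. Oxford 48 (1997).

\bibitem[RS19]{RS} L.~Rizzi, P.~Silveira,
\emph{Sub-Riemannian Ricci curvatures and universal diameter bounds for
3-Sasakian manifolds}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[Wil71]{Wil} J.~C.~Willems,
\emph{Least squares stationary optimal control and the algebraic Riccati
equation}, IEEE Trans. Automat. Control 16 (1971).

\bibitem[ZL09]{ZL} I.~Zelenko, C.~Li,
\emph{Differential geometry of curves in Lagrange Grassmannians with given Young
diagram}, Differential Geom. Appl. 27 (2009).

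\end{thebibliography}

\end{document}
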